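\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{On the Sairaiji--Yamauchi bound for the class numbers\\
of the $p^n$-division fields of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ a prime of multiplicative reduction.
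Sairaiji and Yamauchi bounded the $p$-part of the class number of $\Q(E[p^n])$
from below by means of the rank of $E(\Q)$.
We give a short proof of their theorem, including the case $p=2$,
which uses no Galois cohomology and computes no inertia group.
For $p^n>2$ we obtain exactly their inequalities.
For $p^n=2$ one of their local terms has to be enlarged.
We prove the corrected inequality, and we give a counterexample to the original one.
\end{abstract}

\section{Introduction}

This article gives a new proof of the main theorem of Sairaiji and Yamauchi \cite{SY},
which extends their work \cite{SY0} on curves of prime conductor.
Fix a prime $p$ and an elliptic curve $E/\Q$ with minimal discriminant $\Delta$.
The theorem produces unramified abelian extensions of $K_n:=\Q(E[p^n])$
by dividing rational points by $p^n$.

We need some notation.
Write $E(\Q)=A\oplus E(\Q)_{\rm tors}$ with $A\simeq\Z^r$, and put
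$$
G_n:=\Gal(K_n/\Q),\qquad L_n:=K_n([p^n]^{-1}A),\qquad
p^{\kappa_n}:=[L_n\cap K_n^{\ur}:K_n].
$$
Here $K_n^{\ur}$ is the largest abelian extension of $K_n$ unramified at all finite primes,
as in the proof in \cite{SY}.
The infinite places matter only if $p^n=2$ and $\Delta>0$, and they are treated in Remark \ref{real}.

For a prime $\ell$ put $\Psi_\ell:=E(\Q_\ell)/E_0(\Q_\ell)$,
where $E_0$ consists of the points with non-singular reduction on a minimal model.
For $\ell\ne p$ we define $\nu_\ell$ according to the reduction of $E$ at $\ell$:
$$
\nu_\ell:=
\begin{cases}
\min\{\ord_p(\ord_\ell\Delta),n\}&\text{split multiplicative,}\\
1&\text{non-split multiplicative, $p=2$, $\ord_\ell\Delta$ even,}\\
1&\text{additive, $p^n=2$, $\Psi_\ell\not\simeq(\Z/2\Z)^2$,}\\
2&\text{additive, $p^n=2$, $\Psi_\ell\simeq(\Z/2\Z)^2$,}\\
0&\text{in all other cases.}
\end{cases}
$$
Put $r_{2,n}:=1$ if $E(\Q)/(E(\Q)\cap 2^nE(\Q_2))$ is cyclic, and $r_{2,n}:=2$ if not.
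Put $\delta_2:=2$ if $n=1$ and $r_{2,1}=1$, and $\delta_2:=0$ otherwise.

\begin{Thm}\label{main}
Suppose that the reduction of $E$ is multiplicative at $p$,
and is multiplicative or potentially good at every other prime.
Suppose also that $p\nmid\ord_p\Delta$ and that $G_n\simeq\GL_2(\Z/p^n\Z)$ for all $n$.
Then we have the following for every $n\ge1$.
\begin{enumerate}
\item[{\rm(1)}] If $p$ is odd, then
$$\kappa_n\ge 2n(r-1)-2\sum_{\ell\ne p}\nu_\ell.$$
\item[{\rm(2)}] If $p=2$, then
$$\kappa_n\ge 2n(r-1)-2(r_{2,n}-2)-\delta_2-2\sum_{\ell\ne p}\nu_\ell.$$
\end{enumerate}
\end{Thm}

This is Theorem 1.1 of \cite{SY} with one change:
in the fourth line of the definition of $\nu_\ell$, the value given there is $1$.
The change concerns only $(p,n)=(2,1)$, and without it the statement is false (see \S\ref{ex1}).
We read the sum in \cite{SY} as running over the bad primes, as the examples there do.
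Otherwise it would be infinite for $p^n=2$.

Shorter or more general treatments are known for odd $p$.
Hiranouchi \cite{H} simplified the estimate at $p$ by using the formal group.
He takes the degree $[L_n:K_n]$ and the estimate at the multiplicative primes from \cite{SY0,SY},
and he has an extra term for $p=3$.
Ohshita \cite{O} proved a bound for general Galois representations in terms of Selmer groups,
from which he recovers the class number bound for odd $p$.
Dainobu \cite{D}, also for odd $p$, used a lemma of Ohshita to bound the class number
by the group of \emph{everywhere unramified rational points}.

We follow Ohshita and Dainobu in counting unramified Kummer classes.
A variant $U$ of Dainobu's group satisfies $p^{\kappa_n}=|U|^2$.
This formula rests on linear algebra and on the fact that no rational point
becomes newly divisible by $p$ over $K_n$.
The main simplifications are for $p=2$.
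The divisibility statement is proved by intersecting two lines in a plane with four points.
This replaces the tower $\bigcup_nK_n$, the analysis of its congruence subgroups
and the list of submodules of $M_2(\F_2)$ in \cite[\S\S2, 6]{SY}.
The estimate at $2$ comes from the first two terms of the duplication series,
for split and non-split reduction alike.
For every $p$, the four Tate curve computations of \cite[\S4.1]{SY} are replaced by
the well-known divisibility of $E_0$, which is also used in \cite[\S3]{D}.
The proof quotes only textbook facts, chiefly from \cite{Sil,Sil2}.

The paper is arranged as follows.
In \S2 we prove the formula for $\kappa_n$, leaving one step for $p=2$ to \S6.
The local estimates at $p$ and at $\ell\ne p$ occupy \S3 and \S4,
and Theorem \ref{main} is deduced in \S5.
The examples of \S7 are not needed for the proof.

\section{The unramified part of $L_n$ over $K_n$}

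From now on $E$ satisfies the hypotheses of Theorem \ref{main}.
We fix $n$, and an embedding $\bQ\subset\bQ_\ell$ for each prime $\ell$.
Put $V:=A/p^nA$, and let $F_\ell$ be the maximal unramified extension of $\Q_\ell(E[p^n])$.
We define
$$
C_\ell:={\rm Im}\bigl(V\to E(F_\ell)/p^nE(F_\ell)\bigr),\qquad
U:={\rm Ker}\Bigl(V\to\prod_\ell C_\ell\Bigr).
$$
Any basis of $E[p^n]$ identifies $G_n$ with $\GL_2(\Z/p^n\Z)$, and we put
$$
u:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v:=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$

The first lemma is an instance of Morita equivalence.
It plays the role of \cite[Lemma 2.10]{O}.

\begin{Lem}\label{linear}
Let $W$ be a $G_n$-stable subgroup of $\Hom(V,E[p^n])$,
and let $W^\perp\subset V$ be the common kernel of its elements.
Then $|W|=[V:W^\perp]^2$.
\end{Lem}

\begin{proof}
A basis of $E[p^n]$ gives $\Hom(V,E[p^n])=V^*\oplus V^*$ with $V^*:=\Hom(V,\Z/p^n\Z)$.
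The matrices $u-1$ and $v-1$ and their two products are the four matrix units, and they preserve $W$.
Hence $W=W_0\oplus W_0$ for a subgroup $W_0$ of $V^*$.
Then $W^\perp$ is the annihilator of $W_0$,
which has index $|W_0|$ by the duality of finite abelian groups.
\end{proof}

\begin{Prop}\label{div}
If $R\in E(\Q)$ lies in $pE(K_n)$, then it lies in $pE(\Q)$.
\end{Prop}

\begin{proof}
The set $\Omega:=\{S\in E(\bQ)\mid pS=R\}$ is a coset of $E[p]$ in $E(K_n)$,
and we look for a point of $\Omega$ fixed by $G_n$.
It is enough to find a normal subgroup of $G_n$ with exactly one fixed point in $\Omega$,
because $G_n$ permutes the fixed points of a normal subgroup.

For odd $p$ we use the central element $\tau=-1$ of $G_n$, as in Sah's lemma (cf.\ \cite[p.~118]{L}).
Take $S\in\Omega$ and $e\in E[p]$.
Then $\tau$ fixes $S+e$ if and only if $2e=\tau S-S$, and this holds for exactly one $e$.

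For $p=2$ the subgroup $\SL_2(\Z/2^n\Z)$ has the required property.
We prove this in \S\ref{two}, independently of the sections in between.
\end{proof}

\begin{Thm}\label{formula}
We have $p^{\kappa_n}=|U|^2$.
\end{Thm}

\begin{proof}
We regard $\Gamma:=\Gal(L_n/K_n)$ as a subgroup of $\Hom(V,E[p^n])$ through the Kummer map
$$
\sigma\longmapsto(P\mapsto\sigma T-T),\qquad\text{where } p^nT=P.
$$
Conjugation on $\Gamma$ corresponds to the action of $G_n$ on $E[p^n]$,
so $\Gamma$ is $G_n$-stable.

Suppose $\Gamma^\perp\ne0$.
Then it contains an element of order $p$, that is, the class of $p^{n-1}R$ for some $R\in A\setminus pA$.
Take $S$ with $pS=R$.
As $p^nS=p^{n-1}R$, the point $S$ is fixed by $\Gamma$ and lies in $E(K_n)$.
Proposition \ref{div} gives $R\in A\cap pE(\Q)=pA$, a contradiction.
Thus $\Gamma^\perp=0$, and $|\Gamma|=|V|^2$ by Lemma \ref{linear}.

Let $I\subset\Gamma$ be generated by the inertia groups of all finite primes of $K_n$.
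It is also $G_n$-stable.
The class of $P=p^nT\in A$ lies in $I^\perp$ if and only if $K_n(T)/K_n$ is unramified at all finite primes.
Since $K_n(T)/\Q$ is Galois, it suffices to test the chosen prime above each $\ell$.
There the condition is $T\in E(F_\ell)$, or equivalently $P\in p^nE(F_\ell)$.
Hence $I^\perp=U$, and $|I|=[V:U]^2$ by Lemma \ref{linear}.
We conclude that $p^{\kappa_n}=[\Gamma:I]=|U|^2$.
\end{proof}

It remains to bound the groups $C_\ell$.
We shall use the following description of $\Psi_\ell$
(\cite[VII.6.1]{Sil}, \cite[IV.9.4]{Sil2}).
It is trivial for good reduction,
cyclic of order $\ord_\ell\Delta$ for split multiplicative reduction,
of order $\gcd(2,\ord_\ell\Delta)$ for non-split multiplicative reduction,
and of order at most $4$ for additive reduction.

\section{The local estimate at $p$}

\begin{Prop}\label{atp}
We have $|C_p|\le p^n$.
If $p=2$, $n\ge2$ and $r_{2,n}=1$, then $|C_2|\le2^{n-1}$.
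\end{Prop}

\begin{proof}
Let $\widehat E$ be the formal group of a minimal Weierstrass equation.
For $i\ge1$ put $E_i:=\widehat E(p^i\Z_p)\subset E(\Q_p)$,
and let $B_i$ be the image of $E_i$ in $E(F_p)/p^nE(F_p)$.
We have $[E_i:E_{i+1}]=p$, and the formal logarithm gives $E_i\simeq p^i\Z_p$ for $i>1/(p-1)$
(\cite[IV.3.2, IV.6.4]{Sil}).
The index of $E_1$ in $E(\Q_p)$ is $(p\pm1)|\Psi_p|$ (\cite[VII.2.1, VII.2.2]{Sil}).
It is prime to $p$ because $|\Psi_p|$ divides $\ord_p\Delta$.
Hence $C_p\subset B_1$.
For odd $p$ we have $E_1\simeq\Z_p$, and the assertion follows.

Let $p=2$.
As the reduction is multiplicative, $c_4$ is odd.
Since $c_4\equiv a_1^4\bmod2$, the coefficient $a_1$ is odd too.
The duplication series of $\widehat E$ is $[2](z)=2z-a_1z^2+\cdots\in\Z_2[[z]]$
(\cite[\S IV.1]{Sil}).
Therefore
$$
[2](2t)=4g(t),\qquad g(t)\equiv t^2+t \bmod 2,
$$
where the coefficients of $g\in\Z_2[[t]]$ tend to $0$.

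For $c\in\Z_2$ the polynomial $t^2+t-c$ has a simple root in $\F_4$.
By Hensel's lemma, $g(t)=c$ has an integral solution in the unramified quadratic extension of $\Q_2$.
This means that $E_2\subset2E(F_2)$, so $2^{n-1}B_2=0$.
Since $E_2\simeq\Z_2$, we get $|B_2|\le2^{n-1}$ and $|B_1|\le2^n$.

Moreover $g(\Z_2)\subset2\Z_2$, that is, $2E_1\subset E_3=2E_2$.
For $n\ge2$ this gives $2^{n-1}B_1\subset2^{n-1}B_2=0$.
If also $r_{2,n}=1$, then $C_2$ is cyclic, being a subquotient of $E(\Q)/(E(\Q)\cap2^nE(\Q_2))$.
Hence $|C_2|\le2^{n-1}$.
\end{proof}

\section{The local estimate at $\ell\ne p$}

\begin{Lem}\label{E0}
Let $k$ be a finite extension of $\Q_\ell$ with $\ell\ne p$,
and let $k'$ be its maximal unramified extension.
Then $E_0(k)\subset p^nE(k')$.
\end{Lem}

\begin{proof}
We apply \cite[VII.2.1, VII.2.2]{Sil} to the finite subextensions of $k'/k$ and obtain an exact sequence
$$
0\to\widehat E(\mathfrak m_{k'})\to E_0(k')\to\widetilde E_{\rm ns}(\overline\F_\ell)\to0.
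$$
Multiplication by $p$ is bijective on the left term (\cite[IV.2.3]{Sil}).
It is surjective on the right term, which is $\overline\F_\ell$, $\overline\F_\ell^{\,*}$
or the group of an elliptic curve over $\overline\F_\ell$.
Hence it is surjective on $E_0(k')$.
\end{proof}

\begin{Prop}\label{atl}
For every prime $\ell\ne p$ we have $|C_\ell|\le p^{\nu_\ell}$.
\end{Prop}

\begin{proof}
By Lemma \ref{E0} for $k=\Q_\ell$, the group $C_\ell$ is a subquotient of $\Psi_\ell/p^n\Psi_\ell$.
The description of $\Psi_\ell$ in \S2 shows that $|\Psi_\ell/p^n\Psi_\ell|\le p^{\nu_\ell}$,
except possibly when the reduction is additive and $p^n>2$.

In that case we use a classical argument (cf.\ \cite[\S2]{ST}, \cite[\S4.2]{SY}).
Put $k:=\Q_\ell(E[p^n])$.
The reduction is potentially good by hypothesis,
so the inertia group of $k$ acts on $T_p(E)$ through a finite group (\cite[VII.7.3]{Sil}).
This finite group lies in $1+p^nM_2(\Z_p)$, which is torsion-free for $p^n>2$, so it is trivial.
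By the criterion of N\'eron--Ogg--Shafarevich (\cite[VII.7.1]{Sil}), $E$ has good reduction over $k$.
Then $E(k)=E_0(k)$, and Lemma \ref{E0} gives $C_\ell=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The group $V$ has order $p^{nr}$, and $V/U$ embeds in $\prod_\ell C_\ell$.
Thus Theorem \ref{formula} and Proposition \ref{atl} give
$$
\kappa_n=2\log_p|U|\ \ge\ 2nr-2\log_p|C_p|-2\sum_{\ell\ne p}\nu_\ell.
$$
By Proposition \ref{atp} we have $2\log_p|C_p|\le2n$, which proves (1).
For $p=2$ the number $2n+2(r_{2,n}-2)+\delta_2$ equals $2n-2$ if $n\ge2$ and $r_{2,n}=1$,
and it equals $2n$ otherwise.
By Proposition \ref{atp} it is at least $2\log_2|C_2|$, which proves (2).
\qed

\begin{Rem}\label{real}
Let $\kappa_n'$ be defined like $\kappa_n$, but with the infinite places also required to be unramified.
The proof of Theorem \ref{formula} computes $\kappa_n'$ if we admit $\ell=\infty$ in the definition of $U$,
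with $F_\infty:=\R(E[p^n])$.
Unless $p^n=2$ and $\Delta>0$, we have $F_\infty=\mathbb C$ and $\kappa_n'=\kappa_n$.
If $p^n=2$ and $\Delta>0$, then $|C_\infty|\le[E(\R):2E(\R)]=2$, so $\kappa_1'\ge\kappa_1-2$.
In this case inequality (2) can fail for $\kappa_1'$ (see \S\ref{ex2}).
\end{Rem}

\section{$E(\Q)\cap pE(K_n)=pE(\Q)$ for $p=2$}\label{two}

Here we finish the proof of Proposition \ref{div}.
Some arithmetic input is needed, because $H^1(\GL_2(\Z/4\Z),\F_2^2)\ne0$
(for this obstruction see \cite[\S5]{JR} and \cite[\S3.1]{Sun}).
As in \cite[\S6]{SY}, we take it from the Tate curve at $2$.

We may assume $n\ge2$, since $K_1\subset K_2$.
The four halves of $R$ form an affine plane $\Omega$ over $\F_2$,
on which $G_n$ acts by affine maps.
We must show that $\SL_2(\Z/2^n\Z)$ has exactly one fixed point in $\Omega$.

Let $F$ be the maximal unramified extension of $\Q_2$.
Tate's uniformization (\cite[V.3.1, V.5.3]{Sil2}) is a $\Gal(\bQ_2/F)$-isomorphism
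$E(\bQ_2)\simeq\bQ_2^{\,*}/q^{\Z}$ which takes $E(F)$ to $F^*/q^{\Z}$.
Here $\ord_2q=\ord_2\Delta$ is odd, so $R$ is represented by some $x\in F^*$ of even valuation.
Then $q\notin\langle-1,x\rangle F^{*2}$.
By Kummer theory, some $\sigma\in\Gal(\bQ_2/F)$ fixes $\sqrt{-1}$ and $\sqrt x$ and moves $\sqrt q$.
In particular $\sigma$ fixes the point of $\Omega$ represented by $\sqrt x$.

Choose $t$ with $t^{2^n}=q$.
Since $\sigma$ moves $\sqrt q$, the root of unity $\zeta:=\sigma(t)/t$ has order $2^n$.
In the basis $\zeta,t$ of $E[2^n]$ we have
$$
\sigma=\begin{pmatrix}a&1\\0&1\end{pmatrix}=ud,\qquad
d:=\begin{pmatrix}a&0\\0&1\end{pmatrix},
$$
and $a\equiv1\bmod4$ because $\sigma$ fixes $\sqrt{-1}$.

We claim that $d$ acts trivially on $\Omega$.
The elements $d$, $u^2$, $v^2$ act trivially on $E[2]$, so they act on $\Omega$ as translations.
In particular $u^4$ and $v^4$ act trivially.
The relations $dud^{-1}=u^a$ and $d^{-1}vd=v^a$ now show that $d$ commutes with $u$ and $v$ on $\Omega$.
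The vector by which $d$ translates is thus fixed by both $u$ and $v$, and so it is zero.

Consequently $u$ has a fixed point in $\Omega$, and so does its conjugate $v$.
Their fixed sets are lines, whose directions $E[2]^u$ and $E[2]^v$ are distinct.
These lines meet in exactly one point.
As $u$ and $v$ generate $\SL_2(\Z/2^n\Z)$, the proof is complete.
\qed

\section{Examples}

We show that for $p^n=2$ neither the value $\nu_\ell=2$
nor the loss in Remark \ref{real} can be avoided.
Both curves below have the form $y^2+xy=x^3+a_2x^2+a_4x+a_6$.
We write points in the coordinates $X=4x$, $Y=8y+4x$, in which the equation is
$$
Y^2=f(X):=X^3+(4a_2+1)X^2+16a_4X+64a_6.
$$
The data are as follows, with $\Delta$ and $c_4$ factored into primes.
$$
\begin{array}{c|c|c|c}
(a_2,a_4,a_6)&f(X)&\Delta&c_4\\ \hline
(-7,-198,1134)&X^3-27X^2-3168X+72576&2\cdot3^6\cdot293999&3^3\cdot379\\
(-1,-16,-14)&X^3-3X^2-256X-896&2\cdot13\cdot5039&3\cdot7\cdot37
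\end{array}
$$
Both equations are minimal, and $\ord_2\Delta=1$.
The first curve has additive reduction at $3$, which is potentially good since $j=c_4^3/\Delta$ is $3$-integral.
All other bad primes of the two curves are multiplicative.

By the theorem of \cite{DD}, we have $G_3\simeq\GL_2(\Z/8\Z)$ provided that $f$ is irreducible,
none of $\pm\Delta$, $\pm2\Delta$ is a square, and $j\ne-4t^3(t+8)$ for all $t\in\Q$.
The two cubics have no root modulo $11$ and modulo $3$, respectively.
The largest prime factor $m$ of $\Delta$ satisfies $\ord_m\Delta=1$ and $\ord_mj=-1$,
whereas $\ord_m(-4t^3(t+8))$ is non-negative or divisible by $4$.
So the criterion applies.
Surjectivity modulo $8$ implies surjectivity modulo every $2^n$ (cf.\ \cite{DD}).
Thus both curves satisfy the hypotheses of Theorem \ref{main} for $p=2$.

Take $n=1$. As $E(\Q)[2]=0$, we have $V=E(\Q)/2E(\Q)$.
We use the usual $2$-descent (cf.\ \cite[\S X.1]{Sil}):
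if a field $F\supset\Q$ contains the roots $e_0,e_1,e_2$ of $f$,
then $P\mapsto(X(P)-e_i)_i$ induces an injective homomorphism $E(F)/2E(F)\to(F^*/F^{*2})^3$.

For both curves the $2$-adic Newton polygon of $f$ shows one root in $\Z_2^*$ and two roots of valuation $7/2$.
Hence $F_2=\Q_2^{\ur}(\sqrt\Delta)$.
Neither $-1$ nor $-\Delta$ is a square in $\Q_2^{\ur}$, so $-1$ is not a square in $F_2$.
Let $e$ be a root of valuation $7/2$, and let $X(P)$ be an integer congruent to $3$ modulo $4$.
Then $X(P)-e=-(1+4w)$ with $w$ integral, and $1+4w$ is a square in $F_2$ by Hensel's lemma.
Therefore
\begin{equation}\label{ram}
X(P)\equiv3\bmod4\quad\Longrightarrow\quad P\text{ has non-zero image in }C_2.
\end{equation}

\subsection{An additive prime with $\nu_\ell=2$}\label{ex1}

The first curve has the points
$$
P_1=(12,180),\qquad P_2=(-12,324),\qquad P_3=(-5,296).
$$
Since $f(3Z)/27\equiv Z^3-Z\bmod3$, the roots of $f$ lie in $\Z_3$,
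and we can number them so that $e_i\equiv3i\bmod9$.
The three numbers $\ord_3(X(P)-e_i)$ have even sum.
It follows that their parities for $P_1$, $P_2$, $P_3$ are $(1,0,1)$, $(1,1,0)$, $(0,0,0)$.
The squares in $F_3=\Q_3^{\ur}$ are the elements of even valuation.
So $P_1$ and $P_2$ are independent in $C_3$, which forces $\Psi_3\simeq(\Z/2\Z)^2$.
The point $P_3$ vanishes in $C_3$, but not in $C_2$, by (\ref{ram}).
Hence $[V:U]\ge8$, and Theorem \ref{formula} gives $\kappa_1\le2r-6$.
Theorem \ref{main} gives the opposite inequality, so
$$
\kappa_1=2r-6.
$$

Theorem 1.1 of \cite{SY} has $\nu_3=1$ and would give $\kappa_1\ge2r-4$.
The gap is at the end of \S4.2 of that paper.
For a suitable half $T_1$ of a generator, each inertia group above $\ell$ injects into $\Gal(K_1(T_1)/K_1)$,
but the group which they generate together need not.

\subsection{A ramified real place}\label{ex2}

The second curve has $\nu_\ell=0$ for all $\ell\ne2$, and it has the points
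$$
P_1=(-4,4),\qquad P_2=(19,4).
$$
As $f(0)<0$, each of the intervals $(-\infty,-4)$, $(-4,0)$, $(0,19)$ contains a root of $f$.
Thus $P_1$ is non-zero in $C_\infty$.
The point $P_2$ vanishes in $C_\infty$, but not in $C_2$, by (\ref{ram}).
So $\kappa_1'\le2r-4$, while Theorem \ref{main} gives $\kappa_1\ge2r-2$.
By Remark \ref{real} both are equalities.

\end{document}
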